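\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\usepackage{booktabs}
\nolinenumbers
\hideLIPIcs

\title{On the Approximability of the Jump Number Problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Approximation algorithms analysis}
\keywords{jump number, linear extension, dominating sequence, approximation}

\newcommand{\JN}{\textsc{Jump Number}}
\newcommand{\BIP}{\textsc{One-Sided Grundy Total Domination}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\fvs}{\operatorname{fvs}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\maketitle

\begin{abstract}
The jump number of a poset is the smallest number of consecutive incomparable pairs in a linear extension. Computing it has been known to be \NP-hard since 1981, and there are constant-factor approximations for interval orders. We bound its approximability on general posets from both sides. First, we show that there is no constant-factor approximation under the Unique Games Conjecture. More precisely, the trivial factor $h$ is then optimal on posets of height $h$.

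Second, for every $\eps>0$, we give a deterministic polynomial-time $n^{\eps}$-approximation for posets with $n$ elements. To our knowledge, no ratio of the form $n^{1-\delta}$ was known before. The same algorithm reaches a polylogarithmic ratio in time $2^{O(n^{\gamma})}$ for every $\gamma>0$. Hence, under the Exponential Time Hypothesis, the problem is not \NP-hard to approximate within any factor that grows faster than all powers of $\log n$.
\end{abstract}

\section{Introduction}

\subparagraph{The Jump Number}
Suppose that one machine has to process jobs with precedence constraints, and that it needs a setup before every job that does not depend on the job just finished. A processing order is a linear extension of a poset, and the setups between jobs are its \emph{jumps}. The \emph{jump number} is the minimum number of jumps over all linear extensions (see~\cite{chein1980} for an introduction). It is also the number of arcs that must be added to an acyclic digraph to create a Hamiltonian path without creating a cycle.

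Pulleyblank~\cite{pulleyblank1981} proved that \JN{} is \NP-hard (see also~\cite{bouchitte1987}). It stays hard on chordal bipartite orders~\cite{mueller1990} and on interval orders~\cite{mitas1991}. Polynomial-time algorithms exist for N-free orders~\cite{rival1983}, for orders of bounded width~\cite{colbourn1985}, and for the bipartite orders of two-directional orthogonal ray graphs~\cite{soto2014}. For general posets, research has concentrated on parameterized~\cite{mccartin2001} and exponential-time algorithms~\cite{kozma2020,kozma2026,kratsch2013}.

\subparagraph{Dominating Sequences}
A sequence of vertices is a \emph{total dominating sequence} if every member has a neighbor that no earlier member has~\cite{bresar2016}. In \BIP{}, one looks for a long sequence of this kind on one side of a bipartite graph. By a result of Chaty and Chein~\cite{chaty1979}, stated there for matchings without alternating cycles, this is the problem of maximizing the number of non-jumps in a poset of height two.

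Scheffler~\cite{scheffler2025} recently studied the parameterized complexity of this problem and of its dual forcing problems. That paper considers neither posets nor approximation, but our reduction uses its copying idea. In its hardness proof, only a bounded number of vertices per gadget can enter the sequence in an unintended way, and the intended vertices are copied until this gain is irrelevant. In its algorithm, which uses notions similar to ours, a solution is a set of local decisions with an acyclic \emph{dependency graph}, and one enumerates \emph{signatures} that record the order of a few events.

\subparagraph{Approximation Results}
Felsner~\cite{felsner1990}, Mitas~\cite{mitas1991}, and Sys\l{}o~\cite{syslo1995} gave $3/2$-approximations for interval orders, and Krysztowiak~\cite{krysztowiak2013} improved this ratio. To the best of our knowledge, it has remained open whether general posets admit a constant ratio, or even a ratio $n^{1-\delta}$ for some $\delta>0$. Fixed-parameter tractability~\cite{mccartin2001} yields only a slightly sublinear ratio. On the negative side, an approximation scheme is ruled out by the hardness of uniquely restricted matchings in subcubic bipartite graphs~\cite{mishra2011}. Polynomial lower bounds are known for the maximization problem and its relatives~\cite{chalermsook2013,manurangsi2026}. They do not carry over, since every linear extension of a poset of height two is essentially a 2-approximation of the jump number.

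\subparagraph{Our Contribution}
We answer both questions (see \cref{tab:results}). In \cref{sec:hard}, we show that the Unique Games Conjecture (UGC) excludes every constant ratio, and we determine the exact threshold for each fixed height. The reduction stacks many instances of \BIP{} on top of each other and controls them with Scheffler's copying argument.

In \cref{sec:alg}, we give a polynomial-time $n^\eps$-approximation for every $\eps>0$. Its signatures record, for a constant number of elements, whether they lie in the first or in the second half of an optimal solution. Unlike a bag of a tree decomposition, these elements do not separate the instance. However, the part that they leave undecided is sparse, and we cut it into much smaller pieces at a small loss.

Further ingredients have precedents elsewhere. Feige and Mahdian~\cite{feige2006} guess the sides of a few vertices of a balanced cut. Fineman~\cite{fineman2018} splits digraphs at the ancestors and descendants of pivots. Assigning points to the first center in a random order is due to C\u{a}linescu, Karloff, and Rabani~\cite{calinescu2005}. Our results leave the range between constant ratios and $n^{o(1)}$ open.

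\begin{table}[t]
\centering
\caption{The results of this paper. Here, $n$ is the number of elements, and $h\ge 2$ and $\eps,\gamma>0$ are arbitrary constants.}\label{tab:results}
\begin{tabular}{llll}
\toprule
posets & ratio & status & reference\\
\midrule
all & $\sqrt2-\eps$ & \NP-hard & \cref{thm:hard}\\
height $h$ & $h-\eps$ & \NP-hard under UGC (tight) & \cref{thm:hard}\\
all & any constant & \NP-hard under UGC & \cref{thm:hard}\\
all & $(\log n)^{O(1/\gamma)}$ & time $2^{O(n^\gamma)}$ & \cref{cor:subexp}\\
all & $n^{\eps}$ & polynomial time & \cref{cor:poly}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subparagraph{General Notions}
We write $[k]=\{1,\dots,k\}$ and $H_k=\sum_{j=1}^k 1/j\le 1+\ln k$. All posets are finite, and subsets carry the induced order. The \emph{height} of a poset is the number of elements of a longest chain. A pair $u<v$ is a \emph{cover pair} if no element lies strictly between $u$ and $v$. For $v\in X$, let $\down_X v=\{u\in X\mid u\le v\}$ and $\up_X v=\{u\in X\mid u\ge v\}$. A set is an \emph{ideal} if it is closed downwards and a \emph{filter} if it is closed upwards. The sets $\down_X v$ and $\up_X v$ are the \emph{principal} ideals and filters of $X$.

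Let $\sigma$ be a linear extension of a nonempty poset $P$. Two consecutive elements of $\sigma$ form a \emph{bump} if they are comparable and a \emph{jump} otherwise. Every bump is a cover pair. Cutting $\sigma$ at its jumps yields chains, which we call its \emph{runs}. The number of runs equals the number of jumps plus one, and it also equals $|P|$ minus the number of bumps. We denote the jump number of $P$ by $s(P)$ and set $s(\emptyset)=0$.

A \emph{schedule} of $P$ is a sequence $(X_1,\dots,X_r)$ of disjoint, possibly empty sets with union $P$ such that $u\in X_i$, $v\in X_j$, and $u<v$ imply $i\le j$. The \emph{dependency graph} of a partition of $P$ has the parts as vertices. It has an arc from $X$ to $Y\neq X$ if $u<v$ for some $u\in X$ and $v\in Y$.

\begin{lemma}\label{lem:basic}
Let $P$ be a nonempty poset.
\begin{enumerate}[(i)]
\item Concatenating linear extensions of the parts of a schedule gives a linear extension of $P$. If $r$ parts are nonempty, then at most $r-1$ new jumps arise.
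\item If $P$ has a partition into $r$ chains with an acyclic dependency graph, then $s(P)\le r-1$.
\item If a nonempty set $X\subseteq P$ meets at most $r$ runs of some linear extension of $P$, then $s(X)\le r-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from the definition. For the second, apply it to a topological sorting of the dependency graph. For the third, note that the restriction of the linear extension to $X$ is a concatenation of at most $r$ chains.
\end{proof}

\subparagraph{Approximation and Hardness}
We study the following problem.
\begin{center}
\fbox{\parbox{0.95\textwidth}{\JN\\[.8ex]
\begin{tabular}{rl}
\emph{Input:} & A poset $P$ with $n$ elements.\\
\emph{Task:} & Find a linear extension of $P$ with as few jumps as possible.
\end{tabular}}}
\end{center}
A \emph{$\rho$-approximation} returns a linear extension with at most $\rho\cdot s(P)$ jumps.

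Our digraphs have no loops. A \emph{feedback vertex set} of a digraph $D$ is a vertex set that meets all directed cycles, and $\fvs(D)$ is the minimum size of such a set. We use two known results, the first of which depends on Khot's Unique Games Conjecture~\cite{khot2002}.

\begin{theorem}[Svensson~\cite{svensson2013}]\label{thm:svensson}
Assume the UGC. For every $\delta>0$, it is \NP-hard to distinguish $n$-vertex digraphs with $\fvs(D)\le\delta n$ from those with $\fvs(D)\ge(1-\delta)n$.
\end{theorem}

\begin{theorem}[Khot, Minzer, and Safra~\cite{khot2017,khot2023}]\label{thm:kms}
For every $\delta>0$, it is \NP-hard to distinguish $n$-vertex graphs that have a vertex cover of size at most $(1/\sqrt2+\delta)n$ from those in which every vertex cover has size at least $(1-\delta)n$.
\end{theorem}

The Exponential Time Hypothesis (ETH)~\cite{impagliazzo2001} implies that 3-SAT with $m$ variables has no algorithm with running time $2^{o(m)}$.

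\section{Hardness of Approximation}\label{sec:hard}

In a poset of height $h$, every run has at most $h$ elements, so $s(P)\ge n/h-1$. Thus, an arbitrary linear extension is an $(h+o(1))$-approximation. This section shows that one cannot do better.

\begin{theorem}\label{thm:hard}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item Assume the UGC. For every $h\ge2$, it is \NP-hard to approximate \JN{} within $h-\eps$ on posets of height $h$. In particular, every constant ratio is \NP-hard on general posets.
\item Without any assumption, it is \NP-hard to approximate \JN{} within $\sqrt2-\eps$.
\end{enumerate}
\end{theorem}

Throughout the section, $D$ is a digraph with vertex set $V$. We write $n=|V|$ and $f=\fvs(D)$, and $u\to v$ means that $(u,v)$ is an arc.

\subsection{Definitions}

\begin{definition}[Bre\v{s}ar, Henning, and Rall~\cite{bresar2016}]
A sequence $(y_1,\dots,y_m)$ of vertices of a graph is a \emph{total dominating sequence} if $N(y_i)\setminus\bigcup_{j<i}N(y_j)\ne\emptyset$ for all $i\in[m]$. We say that $y_i$ \emph{footprints} the vertices of this set.
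\end{definition}

We need one direction of the correspondence between bumps and these sequences.

\begin{lemma}\label{lem:bumps}
Let $X$ and $Y$ be disjoint subsets of a poset. Let $G$ be the bipartite graph in which $x\in X$ and $y\in Y$ are adjacent if $x<y$. Let $(x_1,y_1),\dots,(x_m,y_m)$ be the bumps of a linear extension that lie in $X\times Y$, listed in their order. Then $(y_1,\dots,y_m)$ is a total dominating sequence of $G$.
\end{lemma}
\begin{proof}
The vertices $x_i$ and $y_i$ are adjacent. If $j<i$, then $y_j$ precedes $x_i$ in the linear extension, so $x_i\not<y_j$. Hence, $y_i$ footprints $x_i$.
\end{proof}

\subsection{An Auxiliary Graph: The Verification Gadget}

For $t\ge1$, the bipartite graph $B_t(D)$ has a \emph{lower vertex} $x_v(a)$ and an \emph{upper vertex} $y_v(a)$ for all $v\in V$ and $a\in[t]$. It has two kinds of edges.
\begin{enumerate}[(E1)]
\item The \emph{straight edges} join $x_v(a)$ and $y_v(a)$.
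\item The \emph{oblique edges} join $x_u(a)$ and $y_v(a')$ whenever $u\to v$, for all $a,a'\in[t]$.
\end{enumerate}
The oblique edges are only meant to express dependencies, but a sequence may also footprint along them. As in~\cite{scheffler2025}, the gain from doing so does not grow with the number of copies.

\begin{lemma}\label{lem:gadget}
A total dominating sequence of $B_t(D)$ that consists of upper vertices has length at most $t(n-f)+n$.
\end{lemma}
\begin{proof}
For each member of the sequence, fix one vertex that it footprints. Call the member straight or oblique according to the edge between the two.

Suppose that an oblique member footprints $x_u(a)$. It is adjacent to all of $x_u(1),\dots,x_u(t)$, so no later member footprints any of them. Thus, every $u\in V$ accounts for at most one oblique member, and there are at most $n$ in total.

Let $K$ be the set of all $v\in V$ for which some $y_v(a)$ is a straight member, and choose one such member for each $v\in K$. Let $u,v\in K$ with $u\to v$. The member chosen for $v$ is adjacent to the vertex footprinted by the member chosen for $u$. Therefore, the member for $u$ comes first. It follows that $K$ induces an acyclic subgraph of $D$, so $|K|\le n-f$. Hence, there are at most $t(n-f)$ straight members.
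\end{proof}

\subsection{Posets of Bounded Height}

A single gadget cannot give a ratio above two, because its lower vertices form an antichain and need $tn$ runs in any case. We spread this fixed cost by letting every chain pass through $g$ gadgets. The gadgets cannot simply be stacked, since a vertex of the feedback vertex set would have to be late in one gadget and early in the next. Instead, we give each level its own coordinate. For integers $g,t\ge1$, the poset $P=P(D,g,t)$ is built as follows.

\begin{description}
\item[Tracks] For all $z\in V^g$ and $a\in[t]$, there is a chain $(z,a,0)<(z,a,1)<\dots<(z,a,g)$, called a \emph{track}. The last entry of an element is its \emph{level}.
\item[Dependencies] Let $\ell\in[g]$. If $z,z'\in V^g$ agree outside of coordinate $\ell$ and $z_\ell\to z'_\ell$, then $(z,a,\ell-1)<(z',a',\ell)$ for all $a,a'\in[t]$.
\end{description}

The order of $P$ is the transitive closure of these pairs. Each listed pair raises the level by exactly one. Hence, $P$ has height $g+1$, and the listed pairs are exactly its cover pairs. If we fix $\ell$ and all coordinates other than the $\ell$-th, then the corresponding elements of levels $\ell-1$ and $\ell$ and their comparabilities form a copy of $B_t(D)$. There are $gn^{g-1}$ such copies, and every cover pair belongs to one of them.

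We first turn a feedback vertex set into a linear extension.

\begin{lemma}\label{lem:yes}
It holds that $s(P)+1\le tn^g(1+gf/n)$.
\end{lemma}
\begin{proof}
Let $F$ be a feedback vertex set of size $f$. Choose $r\colon V\setminus F\to[n]$ such that $r(u)<r(v)$ for all arcs $u\to v$ of $D-F$. Cut the track of $(z,a)$ between levels $\ell-1$ and $\ell$ whenever $z_\ell\in F$. This partitions $P$ into $t(n^g+gfn^{g-1})$ chains. By \cref{lem:basic}(ii), it suffices to show that their dependency graph is acyclic.

We give the element $(z,a,\ell)$ the time $\sum_{j=1}^g\tau_j(z_j,\ell)$, where
\[
\tau_j(v,\ell)=\begin{cases}
r(v)&\text{if } v\notin F,\\
0&\text{if } v\in F\text{ and }\ell<j,\\
n+1&\text{if } v\in F\text{ and }\ell\ge j.
\end{cases}
\]
Consider a cover pair $(z,a,\ell-1)<(z',a',\ell)$. For $j\ne\ell$, we have $z_j=z'_j$ and $\tau_j(z_j,\ell-1)=\tau_j(z_j,\ell)$. So only the $\ell$-th summand can change. There are three cases.
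\begin{itemize}
\item The pair lies on a track and $z_\ell\notin F$. Then both elements belong to the same chain, and the summand does not change.
\item The pair lies on a track and $z_\ell\in F$. Then the summand grows from $0$ to $n+1$.
\item We have $z_\ell\to z'_\ell$. The old summand is $0$ or $r(z_\ell)$, and the new one is $n+1$ or $r(z'_\ell)$. In all four combinations, the new one is larger.
\end{itemize}
Thus, the time is constant on every chain of the partition, and it strictly increases along every cover pair between different chains. Every relation $u<v$ is a sequence of cover pairs. So the time strictly increases along every arc of the dependency graph, which is therefore acyclic.
\end{proof}

The next lemma shows that this solution is almost optimal if $t$ is large.

\begin{lemma}\label{lem:no}
It holds that $s(P)+1\ge tn^g(1+gf/n)-gn^g$.
\end{lemma}
\begin{proof}
Consider any linear extension. Each of its bumps is a cover pair and belongs to one of the $gn^{g-1}$ copies of $B_t(D)$. By \cref{lem:bumps,lem:gadget}, each copy contains at most $t(n-f)+n$ bumps. As $|P|=t(g+1)n^g$, the number of runs is at least
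\[
t(g+1)n^g-gn^{g-1}\bigl(t(n-f)+n\bigr)=tn^g+tgfn^{g-1}-gn^g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:hard}]
For constant $g$ and $t$, the poset $P$ can be built in polynomial time. Since $gn^g+1\le(g+1)n^g$, \cref{lem:yes,lem:no} give
\[
1+\frac{gf}{n}-\frac{g+1}{t}\;\le\;\frac{s(P)}{tn^g}\;\le\;1+\frac{gf}{n}.
\]
For (i), let $g=h-1$ and take $D$ from \cref{thm:svensson}. The middle term is at most $1+g\delta$ in one case and at least $h-g\delta-h/t$ in the other. The quotient of these bounds exceeds $h-\eps$ if $\delta$ is small and $t$ is large.

For (ii), take a graph from \cref{thm:kms} and replace each edge by two opposite arcs. The feedback vertex sets of the resulting digraph are the vertex covers of the graph. Now the quotient is
\[
\frac{1+g(1-\delta)-(g+1)/t}{1+g(1/\sqrt2+\delta)},
\]
which exceeds $\sqrt2-\eps$ if $\delta$ is small and $g$ and $t$ are large.
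\end{proof}

The proof transfers any gap for digraphs whose feedback vertex sets have linear size. A recent preprint~\cite{openai2026} announces that approximating $\fvs$ within any constant is \NP-hard. We do not know whether its instances have this property, and we do not use it.

\section{Approximation Algorithms}\label{sec:alg}

We now show that the hardness does not extend to polynomial factors. All results of this section follow from one trade-off between ratio and running time.

\begin{theorem}\label{thm:alg}
For every integer $b\ge3$, there is a deterministic algorithm $\A_b$ that computes a linear extension of an $n$-element poset $P$ in time $n^{O(b)}$, where the hidden constant is absolute. If $0<\eps\le1$ satisfies
\begin{equation}\label{eq:b}
b^{\eps}\ge 48H_b^2/\eps,
\end{equation}
then this linear extension has at most $(6/\eps)\cdot n^{\eps}\cdot s(P)$ jumps.
\end{theorem}

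The algorithm is recursive. Cutting a poset into an arbitrary ideal and its complement may double the optimum, because every run may be cut. If this happened whenever the size is halved, then the ratio would be linear. We therefore use two different ways of cutting. The first one reduces the size by a constant factor and loses nothing, but it leaves some elements undecided. The second one handles these elements. It loses a factor of at most $H_b^{i+1}$ on pieces that are smaller by a factor of $b^i$.

In the next two subsections, $Q$ is a poset with $n\ge2$ elements.

\subsection{Signatures and Splits}

We maintain a partition of $Q$ into sets $L$, $M$, and $R$, starting with $M=Q$. An element $v\in M$ is \emph{central} if
\[
|\down_M v|\ge n/b\quad\text{and}\quad|\up_M v|\ge n/b.
\]
As long as there is a central element, we take the first one with respect to some fixed numbering, call it $v$, and make one of two decisions.
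\begin{description}
\item[Early] Move $\down_M v$ from $M$ to $L$.
\item[Late] Move $\up_M v$ from $M$ to $R$.
\end{description}
A complete sequence of decisions is a \emph{signature}, and the final triple $(L,M,R)$ is its \emph{split}. For a split, we define
\[
M^-=\{v\in M\mid |\down_M v|<n/b\}\quad\text{and}\quad M^+=M\setminus M^-.
\]

\begin{lemma}\label{lem:split}
There are at most $2^b$ splits. For each of them, $(L,M^-,M^+,R)$ is a schedule of $Q$. All principal ideals of $M^-$ and all principal filters of $M^+$ have fewer than $n/b$ elements.
\end{lemma}
\begin{proof}
Each decision removes at least $n/b$ elements from $M$. So a signature has length at most $b$, which gives the bound on the number of splits.

At all times, $L$ is an ideal and $R$ is a filter of $Q$. Indeed, if $v\in M$, then no element below $v$ lies in the filter $R$. So an early decision replaces $L$ by the ideal $L\cup\down_Q v$. Late decisions are symmetric. Furthermore, $M^-$ is an ideal of $M$, since $u<v$ implies $\down_M u\subseteq\down_M v$. Hence, we have a schedule. The bound for $M^-$ holds by definition. The bound for $M^+$ holds because no element of the final set $M$ is central.
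\end{proof}

Call a split \emph{balanced} if $|L|\le 2n/3$ and $|R|\le 2n/3$. One of the balanced splits causes no loss on its outer parts.

\begin{lemma}\label{lem:good}
There is a balanced split with $s(L)+s(R)\le s(Q)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an optimal linear extension of $Q$, and let $U$ be the ideal formed by its first $\lfloor n/2\rfloor$ elements. Consider the signature that decides early if and only if the current central element $v$ lies in $U$. If $v\in U$, then $\down_M v\subseteq U$. Otherwise, $\up_M v\subseteq Q\setminus U$. Therefore, $L\subseteq U$ and $R\subseteq Q\setminus U$. As $\lceil n/2\rceil\le 2n/3$ for $n\ge2$, the split is balanced.

Let $r_1,r_2\ge1$ be the numbers of runs of $\sigma$ that meet $U$ and $Q\setminus U$, respectively. There are $s(Q)+1$ runs, and at most one meets both sets. By \cref{lem:basic}(iii), we get $s(L)+s(R)\le(r_1-1)+(r_2-1)\le s(Q)$.
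\end{proof}

\subsection{Cutting the Undecided Part}\label{sec:layers}

Let $X\subseteq Q$ be a set whose principal ideals have fewer than $n/b$ elements. We divide $X$ into layers and then divide each layer into pieces.

Set $X_1=X$. If $X_i$ is nonempty, then \emph{round $i$} starts with $Y=X_i$. While some $p\in Y$ satisfies $|\down_Y p|\ge n/b^{i+1}$, we declare one such $p$ to be a \emph{pivot} of round $i$ and delete $\down_Y p$ from $Y$. We denote the final set $Y$ by $X_{i+1}$ and call $N_i=X_i\setminus X_{i+1}$ the \emph{$i$-th layer}.

\begin{lemma}\label{lem:layers}
The following statements hold.
\begin{enumerate}[(i)]
\item Every principal ideal of $X_i$ has fewer than $n/b^i$ elements. In particular, round $i$ only takes place if $b^i<n$.
\item Round $i$ has at most $b^{i+1}$ pivots, and $N_i$ is the union of the sets $\down_{X_i}p$ over these pivots $p$.
\item The sequence $(N_1,N_2,\dots)$ is a schedule of $X$.
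\end{enumerate}
\end{lemma}
\begin{proof}
For $i=1$, statement (i) is our assumption on $X$. For larger $i$, it is the stopping condition of round $i-1$. Each pivot of round $i$ deletes at least $n/b^{i+1}$ elements, which bounds the number of pivots. Once $p$ has been processed, all of $\down_{X_i}p$ is deleted, and only elements below pivots are ever deleted. This proves (ii). It also shows that $N_i$ is an ideal of $X_i$, which implies (iii).
\end{proof}

Now let $\prec$ be a linear order on the pivots of round $i$. We assign each $v\in N_i$ to the $\prec$-first pivot $p$ with $v\le p$. The nonempty classes of this assignment are the \emph{pieces} of $N_i$ with respect to $\prec$. If $u<v$, then every pivot above $v$ is also above $u$. Hence, the pieces, sorted by $\prec$, form a schedule of $N_i$. By \cref{lem:layers}(i), each of them has fewer than $n/b^i$ elements.

We need an order under which the runs of an unknown optimal solution meet few pieces. A random order would do, but a small family of orders suffices. Label the pivots of round $i$ with distinct words from $[b]^{i+1}$, which is possible by \cref{lem:layers}(ii). For a tuple $\pi=(\pi_1,\dots,\pi_d)$ of permutations of $[b]$, let $\prec_\pi$ be the order on $[b]^d$ that compares the words $w$ by the lexicographic order of $(\pi_1(w_1),\dots,\pi_d(w_d))$. The \emph{admissible orders} of the $i$-th layer are the orders $\prec_\pi$ for $d=i+1$. There are $(b!)^{i+1}$ such tuples.

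A member of a sequence is a \emph{record} if it is smaller than all members before it.

\begin{lemma}\label{lem:records}
Fix a sequence of distinct words from $[b]^d$. If $\pi$ is chosen uniformly at random, then the expected number of records with respect to $\prec_\pi$ is at most $H_b^d$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, there is at most one word. For $d\ge1$, let $c_1,\dots,c_m$ be the distinct first letters of the words in the order of their first appearance. Note that $m\le b$. Let $W_j$ be the subsequence of the words that start with $c_j$.

Suppose that a word of $W_j$ is a record of the whole sequence. Then it is a record of $W_j$. Moreover, $\pi_1(c_j)$ is the minimum of $\pi_1(c_1),\dots,\pi_1(c_j)$, since $c_1,\dots,c_{j-1}$ have appeared earlier. The latter event has probability $1/j$ and depends only on $\pi_1$. The number of records of $W_j$ depends only on $\pi_2,\dots,\pi_d$, and its expectation is at most $H_b^{d-1}$ by induction. By independence, the expected total is at most $\sum_{j=1}^m H_b^{d-1}/j\le H_b^d$.
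\end{proof}

\begin{lemma}\label{lem:pieces}
Every layer $N_i$ has an admissible order whose pieces $Z$ satisfy
\[
\sum_Z\bigl(s(Z)+1\bigr)\le H_b^{i+1}\bigl(s(Q)+1\bigr).
\]
\end{lemma}
\begin{proof}
Let $C$ be a chain in $N_i$. For $v\in C$, consider the set of pivots of round $i$ that are greater than or equal to $v$. These sets are nested because $C$ is a chain. So we can list the pivots, independently of $\pi$, such that each of the sets is a prefix of the list. Every $v\in C$ is assigned to the $\prec_\pi$-minimum of its prefix, and this minimum is a record of the list. By \cref{lem:records}, $C$ meets at most $H_b^{i+1}$ pieces in expectation.

We apply this to the intersections of $N_i$ with the $s(Q)+1$ runs of an optimal linear extension of $Q$. For some $\pi$, there are at most $H_b^{i+1}(s(Q)+1)$ pairs of a run and a piece that intersect. By \cref{lem:basic}(iii), each piece $Z$ occurs in at least $s(Z)+1$ of these pairs.
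\end{proof}

The construction applies directly to $X=M^-$. For $X=M^+$, we carry it out in the dual poset and reverse the resulting schedule. Chains and jump numbers are invariant under duality, so \cref{lem:pieces} and the bounds on the sizes hold for both sets.

\subsection{The Recursive Algorithm}

For a nonempty set $Z$, let $J(Z)$ be the number of jumps of the linear extension returned by $\A_b(Z)$, and let $J(\emptyset)=0$. On a nonempty input $Q$, the algorithm $\A_b$ works as follows.

\begin{enumerate}[(A1)]
\item If $Q$ is a chain, then return its only linear extension.
\item Otherwise, let $n=|Q|$ and do the following for every balanced split $(L,M,R)$.
\begin{enumerate}[(a)]
\item Call $\A_b$ on $L$ and on $R$, unless the set is empty.
\item For each layer of $M^-$ and of $M^+$, try all admissible orders and call $\A_b$ on all of their pieces $Z$. For each layer, keep an order that minimizes $\sum_Z(J(Z)+1)$.
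\item Concatenate the results for $L$, for the kept pieces of $M^-$, for the kept pieces of $M^+$, and for $R$, following the schedules described above.
\end{enumerate}
\item Return a concatenation with the fewest jumps.
\end{enumerate}

By \cref{lem:good}, there is at least one balanced split. All recursive calls are made on proper subsets of $Q$, so the algorithm terminates. By \cref{lem:basic}(i), its output is a linear extension. We now bound its ratio.

\begin{lemma}\label{lem:ratio}
Let $0<\eps\le1$ satisfy \eqref{eq:b}, and let $c=6/\eps$. Then $J(Q)\le c\,|Q|^\eps s(Q)$ for every poset $Q$.
\end{lemma}
\begin{proof}
We use induction on $n=|Q|$. If $Q$ is empty or a chain, then $J(Q)=0$. So let $k=s(Q)\ge1$, and consider the split of \cref{lem:good}. By \cref{lem:basic}(i),
\begin{equation}\label{eq:total}
J(Q)\le J(L)+J(R)+1+\sum_Z\bigl(J(Z)+1\bigr),
\end{equation}
where $Z$ ranges over the kept pieces of all layers of $M^-$ and $M^+$.

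We start with the outer parts. Bernoulli's inequality gives $(2/3)^\eps\le1-\eps/3$. Together with the induction hypothesis and \cref{lem:good}, this yields
\begin{equation}\label{eq:outer}
J(L)+J(R)\le c\,(2n/3)^\eps k\le c\,n^\eps k-2n^\eps k.
\end{equation}

Next, let $Z$ be a piece of an $i$-th layer with respect to any admissible order. Since $c|Z|^\eps\ge1$ and $|Z|<n/b^i$, the induction hypothesis implies
\[
J(Z)+1\le c\,|Z|^\eps\bigl(s(Z)+1\bigr)\le c\,(n/b^i)^\eps\bigl(s(Z)+1\bigr).
\]
The kept order is at least as good as the order of \cref{lem:pieces}. Using $k+1\le2k$, we see that the layer contributes at most
\[
c\,(n/b^i)^\eps\cdot H_b^{i+1}\cdot 2k=2c\,n^\eps k\cdot H_b\,q^i,\qquad\text{where } q=H_b/b^\eps.
\]
By \eqref{eq:b}, we have $H_b\,q\le\eps/48$. In particular, $q\le1/2$, and therefore $\sum_{i\ge1}H_b\,q^i\le\eps/24$. Summing over the layers of both $M^-$ and $M^+$, we obtain
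\begin{equation}\label{eq:inner}
\sum_Z\bigl(J(Z)+1\bigr)\le 2\cdot2c\,n^\eps k\cdot\frac{\eps}{24}=n^\eps k.
\end{equation}
Substituting \eqref{eq:outer} and \eqref{eq:inner} into \eqref{eq:total} gives $J(Q)\le c\,n^\eps k-n^\eps k+1\le c\,n^\eps k$.
\end{proof}

It remains to bound the running time. Deeper layers have more admissible orders, but their pieces are smaller.

\begin{lemma}\label{lem:time}
The algorithm $\A_b$ runs in time $n^{O(b)}$.
\end{lemma}
\begin{proof}
Let $e=4b+1$. We show by induction that an input of size $n\ge1$ causes at most $n^e$ calls, including the initial one. This is clear for chains, so let $n\ge2$ and fix a balanced split.

The sets $L$ and $R$ cause at most $2(2n/3)^e$ calls. For one admissible order of a layer $N_i$, the pieces cause at most $\sum_Z|Z|^e\le|N_i|\,(n/b^i)^{4b}$ calls. The $i$-th layers of $M^-$ and $M^+$ have at most $n$ elements in total, and each has at most $(b!)^{i+1}\le b^{2bi}$ admissible orders. So all layers together cause at most $\sum_{i\ge1}n^e\,b^{-2bi}\le2\cdot4^{-b}n^e$ calls. Summing over at most $2^b$ splits and using $b\ge3$, we get at most
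\[
1+n^e\Bigl(\frac43\Bigl(\frac{32}{81}\Bigr)^{b}+2\cdot2^{-b}\Bigr)\le1+\frac{n^e}{2}\le n^e
\]
calls. Apart from recursion, a call handles at most $2^b\le n^b$ splits. By \cref{lem:layers}(i), each layer has at most $b^{2bi}<n^{2b}$ admissible orders. All other work is polynomial in $n$ and $b$.
\end{proof}

\Cref{lem:ratio,lem:time} together prove \cref{thm:alg}.

\subsection{Polynomial and Subexponential Time}

A constant value of $b$ gives the main algorithmic result.

\begin{corollary}\label{cor:poly}
For every $\eps>0$, \JN{} has a deterministic polynomial-time $n^\eps$-approximation.
\end{corollary}
\begin{proof}
We may assume that $\eps\le1$. As $H_b\le1+\ln b$, some constant $b$ satisfies \eqref{eq:b} with $\eps/2$ in place of $\eps$. The ratio of $\A_b$ is then $(12/\eps)\,n^{\eps/2}$. This is at most $n^\eps$ unless $n$ is bounded by a constant, in which case we try all linear extensions.
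\end{proof}

Larger values of $b$ bring the ratio down to a power of $\log n$.

\begin{corollary}\label{cor:subexp}
For every fixed $0<\gamma<1$, \JN{} has a deterministic $(\log n)^{O(1/\gamma)}$-approximation with running time $2^{O(n^\gamma)}$.
\end{corollary}
\begin{proof}
Again, we solve instances of bounded size exactly. Let $b=\lceil n^{\gamma/2}\rceil$, where $n$ is the size of the whole input, and keep $b$ fixed during the recursion. The running time is $n^{O(b)}\le2^{O(n^\gamma)}$. Let $\eps=4\ln\ln n/\ln b$, so that $b^\eps=(\ln n)^4$. For large $n$, we have $\eps\le1$ and $48H_b^2/\eps=O((\ln n)^3)$, so \eqref{eq:b} holds. Finally, $n^\eps\le(\ln n)^{8/\gamma}$ and $6/\eps=O(\ln n)$.
\end{proof}

This limits how far \cref{thm:hard} can be improved by polynomial-time reductions.

\begin{corollary}\label{cor:eth}
Assume the ETH, and let $\rho(n)=(\log n)^{\omega(1)}$. Then no polynomial-time many-one reduction maps 3-SAT to the problem of distinguishing $s(P)\le k$ from $s(P)>\rho(|P|)\cdot k$.
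\end{corollary}
\begin{proof}
Such a reduction would map a formula with $m$ variables and without repeated clauses to a poset with $n\le m^a$ elements, for some constant $a\ge1$. Apply \cref{cor:subexp} with $\gamma=1/(2a)$. Its ratio is at most $\rho(n)$ for all large $n$, and posets of bounded size can be solved exactly. So we could decide the formula in time $2^{O(\sqrt m)}$, contradicting the ETH.
\end{proof}

\section{Conclusion}

We have shown that \JN{} can be approximated within $n^\eps$ for every $\eps>0$, but, under the UGC, within no constant. For posets of fixed height, the UGC threshold is known exactly. The main remaining question is whether the polylogarithmic ratio of \cref{cor:subexp} can be reached in polynomial time. Our algorithm spends most of its effort on enumerating signatures. It would be enough to improve the ratio considerably if good splits and orders could be found for large $b$ without trying all of them.

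On the side of lower bounds, we would like to remove the UGC from \cref{thm:hard}(i). We also do not know whether any explicit unbounded function, such as $\log\log n$, is a hard ratio. Our poset has more than $n^g$ elements and its gap is at most $g+1$, so this construction cannot exceed a logarithmic gap.

Finally, one may ask for an analogue of \cref{cor:poly} for the forcing problems studied in~\cite{scheffler2025}. Our algorithm relies on the fact that at most one run crosses each prefix of an optimal solution. In a forcing process, many forcing chains can be active at the same time, so \cref{lem:good} has no direct counterpart.

\end{document}
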